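# Effectivity of double ∞-categories by Kan extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton proved that $m$-categories internal to $(\infty,n)$-categories with enough companions are equivalent to surjective filtrations, for all $n,m\le\omega$. We give a short proof that uses no markings and no fibrations of higher categories. Its main step is one left Kan extension between $(\infty,1)$-categories, applied one dimension at a time.

## 1. Introduction

We drop the prefix "$\infty$": a category is an $(\infty,1)$-category and an $n$-category is an $(\infty,n)$-category. Let $n,m\in\mathbb N\cup\{\omega\}$.

An *$(n,m)$-double category* is a functor $D:\Theta_m^{op}\to\mathrm{Cat}_n$ satisfying the Segal condition. An *$(n,m)$-filtration* is a sequence $A_0\to A_1\to\cdots$, indexed by the integers $0\le k\le m$, in which $A_k$ is an $(n+k)$-category. It is *surjective* if each $A_k\to A_{k+1}$ is $k$-surjective. The *realization* of $D$ is the filtration
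$$|D|_k=\int^{a\in\Theta_k}D_a\otimes a,$$
where $\otimes$ is the Gray product. The remaining definitions are in §2.

**Main Theorem** (Loubaton [L25]). *Realization has a right adjoint $\check C$ from $(n,m)$-filtrations to $(n,m)$-double categories. Every $|D|$ is surjective and every $\check CA$ is accompanied. The adjunction restricts to an equivalence*
$$\{\text{accompanied }(n,m)\text{-double categories}\}\simeq\{\text{surjective }(n,m)\text{-filtrations}\}.$$

**Previous work.** The case $n=0$ is due to Ayala–Francis [AF], and a strict variant to Street [St]. Abellán [Ab] proved that the squares functor of $2$-categories is fully faithful, which is part of the case $n=m=1$. Keidar–Neuhauser [KN] give a related cubical model of $n$-categories.

To my knowledge, [L25] contains the only proof of the full theorem. That proof constructs a Gray product of marked $\omega$-categories. It then develops two-sided fibrations of marked $\omega$-categories and left fibrations of marked double categories, and compares companions with fibrations in all dimensions. Its central step rests on descent for cartesian fibrations of $\omega$-categories, from the theory of the $\omega$-categorical Grothendieck construction in [L24, Chapter 4].

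**What is new.** The proof below needs none of these tools and relies on no lemma of [L25]. It has three steps.

1. A functor defined on the horizontal part of a $(1,1)$-double category with companions extends uniquely if it preserves companions and its target is complete (§3). The extension is an ordinary left Kan extension.
2. An $(n,m)$-double category is a multisimplicial object. Freezing all but two indices gives a $(1,1)$-double category. Applying step 1 to these slices shows that discarding the noninvertible cells of $D_0$ does not change $|D|_m$ (§5).
3. When $D_0$ is a space, $D$ is an enriched category, and induction on $m$ finishes the proof (§6).

The direct proof of step 1 and the reduction in step 2 are the contributions of this paper. A statement close to step 1 is [LR, Theorem A], which is deduced there from the Main Theorem; its strict ancestor is in [GP]. Lemma 3.1 is the classical companion calculus [GP, Sh], developed homotopy coherently by Ruit [Ru]. Working one dimension at a time is reminiscent of the folding operations of [ABS]. Step 3 follows the outline of Loubaton's induction on $m$.

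## 2. Definitions and background

We regard all $n$-categories as objects of $\mathrm{Cat}_\omega$, the category of complete Segal $\Theta$-spaces. We use the following notation.

- $X(x,y)$ is a hom $\omega$-category, and $X^\circ$ is $X$ with all cells reversed.
- $\tau_rX\to X$ is the inclusion of the maximal sub-$r$-category. It is a monomorphism.
- $[C,k]$ has objects $0,\dots,k$, and its hom from $i$ to $j$ is $C^{j-i}$ for $i\le j$ and empty otherwise. Thus $[C,1]$ is the suspension.

Every functor is *$(-1)$-surjective*, and the *$0$-fully faithful* functors are the equivalences. For $k\ge0$, a functor is *$k$-surjective* if it is essentially surjective and $(k-1)$-surjective on homs. It is *$(k+1)$-fully faithful* if it is $k$-fully faithful on homs. These two classes form a factorization system (see the Appendix), so this definition of $k$-surjectivity agrees with the one by orthogonality.

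### Companions

A *double category* means a $(1,1)$-double category $E$. Vertical arrows are arrows of $E_0$, horizontal arrows are objects of $E_1$, and squares are arrows of $E_1$. Vertical composition and identities are written $\circ$ and $\mathrm{id}$. Horizontal composition and identities are written $\odot$, in diagrammatic order, and $1$. Let $E(f,g;l,r)$ be the space of squares with top $f$, bottom $g$, left side $l$ and right side $r$.

A *companion* of a vertical arrow $u:x\to y$ is a horizontal arrow $\bar u$ from $x$ to $y$ for which there are squares
$$\psi\in E(1_x,\bar u;\mathrm{id}_x,u),\qquad \phi\in E(\bar u,1_y;u,\mathrm{id}_y)$$
with $\phi\circ\psi\simeq1_u$ and $\psi\odot\phi\simeq\mathrm{id}_{\bar u}$. We call $\psi$ the *unit*. We say that $E$ *has companions* if every vertical arrow has one. Double functors preserve companions and units.

For an $(\omega,m)$-double category $D$ with $m\geq 1$ and objects $x,y$ of $D_0$, put
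$$D^h(x,y)_a=D_{[a,1]}\times_{D_0\times D_0}\{(x,y)\},\qquad D^v(x,y)_a=D_{a^\circ}(x,y).$$
In the second formula $x$ and $y$ are regarded as degenerate objects. These are an $(\omega,m-1)$-double category and an $(\omega,m)$-double category respectively. Let $\tau_{1,1}D$ be the double category $[k]\mapsto\tau_1D_{[k]}$.

We call $D$ *accompanied* if $\tau_{1,1}D'$ has companions whenever $D'$ is obtained from $D$ by finitely many, possibly zero, operations $(-)^h(x,y)$ and $(-)^v(x,y)$. There is no condition on $(\omega,0)$-double categories. This is the recursive definition of [L25], unrolled.

### Standard facts

Besides ordinary category theory [HTT, Re], we use three facts.

**(A) Multisimplicial models** [H2]. Restriction along
$$\Theta_{m-1}\times\Delta\to\Theta_m,\qquad (a,[k])\mapsto[a,k],$$
is fully faithful on Segal objects. This holds for values in spaces, hence in $\mathrm{Cat}_\omega$ by the Yoneda lemma.

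For an eventually zero sequence, put $\theta(j_1,j_2,\dots)=[\theta(j_2,\dots),j_1]$, with $\theta(0,0,\dots)=[0]$. We omit trailing zeros. By iteration, $X\mapsto\mathrm{Map}(\theta(-),X)$ embeds $\mathrm{Cat}_\omega$ fully faithfully in presheaves on $\bigcup_r\Delta^{\times r}$, and
$$\mathrm{Map}(\theta(j_1,j_2,\dots),\tau_rX)=\mathrm{Map}(\theta(j_1,\dots,j_r),X).$$

**(B) Rezk completion** ([GH, §5] and [H1, §7]; see [Go] for $\mathrm{Cat}_\omega$ as a fixed point of enrichment). Taking fibres identifies $\omega$-categories over a space $S$ with functors $S\to\mathrm{Cat}_\omega$. The inverse is the colimit.

An $\omega$-category $B$ has a nerve $NB:\Delta^{op}\to\mathrm{Cat}_\omega$, given by $\mathrm{Map}(a,N_kB)=\mathrm{Map}([a,k],B)$ for $a\in\Theta$. Let $Y$ be a Segal object of $\mathrm{Cat}_\omega$ with $Y_0$ a space. Then there is a universal map $Y\to N\hat Y$ to a nerve. It is essentially surjective and an equivalence on homs, that is, on the fibres of $Y_1\to Y_0\times Y_0$. A fully faithful, essentially surjective functor of $\omega$-categories is an equivalence.

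**(C) The Gray product** [Ca]. It is a biclosed monoidal structure on $\mathrm{Cat}_\omega$ with unit $[0]$, and $\mathrm{Cat}_n\otimes\mathrm{Cat}_k\subset\mathrm{Cat}_{n+k}$. The odd and even dualities $op$ and $co$ reverse the order of the factors, by the strict case [AM] and the uniqueness statement of [Ca]. Hence $(-)^\circ$ is monoidal. There is a natural suspension formula
$$[C,k]\simeq (C\otimes[k])\sqcup_{C\otimes\{0,\dots,k\}}\{0,\dots,k\}\tag{1}$$
([L24, Corollary 2.3.3.24]; see also [Ma, Lemma 2.5.1]). Since $[C,1]=[C^{op},1]^{co}$, it follows that
$$[C,1]\simeq([1]\otimes C^\circ)\sqcup_{\{0,1\}\otimes C^\circ}\{0,1\}.\tag{2}$$
We write $B\mapsto B^K$ for the right adjoint of $-\otimes K$.

**Lemma 2.1.** *Let $x,y$ be objects of $B$. The following hold, naturally in the data.*

*(a) The fibre of $B^{[K,1]}\to B\times B$ over $(x,y)$ is $B(x,y)^K$.*

*(b) The hom in $B^K$ between the constant functors at $x$ and $y$ is $B(x,y)^{K^\circ}$.*

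*(c) For $a\in\Theta$, the Segal space $[k]\mapsto\mathrm{Map}([a,k],B)$ is complete.*

*Proof.* (a) By (1), the fibre of $B^{[1]}\to B\times B$ is $B(x,y)$. By (1) again, the fibre in question is that of $(B^{[1]})^K\to B^K\times B^K$. Now use that $(-)^K$ preserves limits.

(b) By (2), a map from $C$ to this hom is a map $[1]\otimes C^\circ\otimes K\to B$ that is constant at $x$ and $y$ on the two ends. By (2) again, this is a map $C\otimes K^\circ\to B(x,y)$.

(c) The Segal space $\mathrm{Map}(a\otimes[\bullet],B)$ is complete because $a\otimes-$ has a right adjoint. By (1), ours is obtained from it by restricting the objects along $\tau_0B=\mathrm{Map}(a,\tau_0B)\to\mathrm{Map}(a,B)$. This map is a monomorphism, and a full Segal subspace of a complete Segal space is complete. ∎

## 3. The extension theorem

This section uses only ordinary category theory. For a double category $E$, put $E_{k,j}=\mathrm{Map}([j],E_k)$. Call $E$ *complete* if each Segal space $E_{\bullet,j}$ is complete. The *horizontal part* of $E$ is
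$$(HE)_k=E_k\times_{E_0^{k+1}}(\tau_0E_0)^{k+1}.$$

**Lemma 3.1.** *If $\psi$ is the unit of a companion $\bar u$ of $u$, then the following maps are equivalences:*

*(a)* $\ \psi\odot-:E(f,g;u,r)\to E(f,\bar u\odot g;\mathrm{id},r)$;

*(b)* $\ -\circ(\mathrm{id}_f\odot\psi):E(f\odot\bar u,g;l,r)\to E(f,g;l,r\circ u)$.

*Proof.* The inverse of (a) is $\beta\mapsto(\phi\odot\mathrm{id}_g)\circ\beta$, because
$$(\phi\odot\mathrm{id}_g)\circ(\psi\odot\alpha)\simeq(\phi\circ\psi)\odot\alpha\simeq\alpha,$$
$$\psi\odot((\phi\odot\mathrm{id}_g)\circ\beta)\simeq(\psi\odot\phi\odot\mathrm{id}_g)\circ\beta\simeq\beta.$$
The inverse of (b) is $\beta\mapsto\beta\odot(1_r\circ\phi)$, because
$$(\alpha\circ(\mathrm{id}_f\odot\psi))\odot(1_r\circ\phi)\simeq\alpha\circ(\mathrm{id}_f\odot\psi\odot\phi)\simeq\alpha,$$
$$(\beta\odot(1_r\circ\phi))\circ(\mathrm{id}_f\odot\psi)\simeq\beta\odot(1_r\circ\phi\circ\psi)\simeq\beta.$$
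The interchange, associativity and unit equivalences are natural in $\alpha$ and $\beta$, so these are homotopies of maps. ∎

**Corollary 3.2.** *Suppose that $E$ has companions. A double functor $E\to E'$ that induces equivalences $E_0\simeq E'_0$ and $HE\simeq HE'$ is an equivalence.*

*Proof.* It is an equivalence on objects and on both kinds of arrows. It also respects the equivalences $E(f,g;u,v)\simeq E(f\odot\bar v,\bar u\odot g;\mathrm{id},\mathrm{id})$ of Lemma 3.1, so it is an equivalence on squares. ∎

**Theorem 3.3.** *Let $E$ and $P$ be double categories with companions, with $P$ complete. Let $F:HE\to P$ be a double functor. Suppose that each vertical arrow of $E$ has a companion whose image under $F$ is a companion. Then the space of extensions of $F$ to $E$ is contractible.*

*Proof.* Let $\pi:\mathcal E\to\Delta$ be the cartesian fibration whose fibre $\mathcal E_j$ is the category obtained by completing $E_{\bullet,j}$. Its objects are chains $p:[j]\to E_0$. A morphism $p'\to p$ over $\alpha:[i]\to[j]$ is a lift of $(p',p\alpha):[i]\to E_0\times E_0$ to $E_1$.

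The same construction applied to $HE$ gives the full subcategory $\mathcal H\subset\mathcal E$ of constant chains $(x,[i])$. Applied to $P$, it gives a category $\mathcal P$. Since $P$ is complete, double functors $E\to P$ are the functors $\mathcal E\to\mathcal P$ that lie over $\Delta$ and preserve cartesian arrows. The same holds for $HE$ and $\mathcal H$. Lying over $\Delta$ is a property, because $\Delta$ has no nontrivial isomorphisms.

We will show that $F:\mathcal H\to\mathcal P$ has a left Kan extension to $\mathcal E$, and that an extension is a double functor if and only if it is a left Kan extension. This suffices, since left Kan extensions are unique up to contractible choice [HTT, 4.3.2.15].

For an object $w$ and a chain $p$, define the category
$$E(w,p)=\{w\}\times_{E_0}E_1\times_{E_0}[j].$$
Its nerve is $[i]\mapsto\mathrm{Map}_{\mathcal E}((w,[i]),p)$. Lemma 3.1 has the following consequences for a unit $\psi$ of $u:x\to y$.

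- **(a′)** The morphism $\psi:(x,[1])\to u$ is cocartesian for the functor $d:\mathcal E_1\to\mathcal E_0$ that restricts to the last vertex.
- **(b′)** The squares $\mathrm{id}_f\odot\psi$ are cocartesian for $E_1\to E_0\times E_0$. Hence the arrows that they define in $E(w,p)$ are cocartesian over $[j]$.

**Step 1: every chain is a colimit of constant chains.** Let $p=(x_0\xrightarrow{u_1}\cdots\xrightarrow{u_j}x_j)$, and choose companions $\bar u_s$ with units $\psi_s$. Write $[s,j]=\{s,\dots,j\}$. Let $Z_p$ be the following zigzag in $\mathcal H$:
$$(x_0,[0,j])\leftarrow(x_0,[1,j])\xrightarrow{\bar u_1}(x_1,[1,j])\leftarrow(x_1,[2,j])\xrightarrow{\bar u_2}\cdots\xrightarrow{\bar u_j}(x_j,[j,j]).$$

Define chains $\sigma_s:[s,j]\to E(x_s,p)$, starting at $1_{x_s}$, by descending induction. Let $\sigma_j=1_{x_j}$. Let $\sigma_{s-1}$ be the arrow $\psi_s$ followed by the chain $\bar u_s\odot\sigma_s$. By (b′), all arrows of $\sigma_s$ are cocartesian. Regarded as morphisms $(x_s,[s,j])\to p$, the $\sigma_s$ form a cocone under $Z_p$. We call it a *standard cocone*. Double functors preserve standard cocones.

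*Claim. A standard cocone is a colimit in $\mathcal E$, and each functor $E(w,-):\mathcal E\to\mathrm{Cat}_1$ preserves this colimit.*

By induction on $j$, it suffices to prove the corresponding statements for the square
$$\begin{array}{ccc}(x_0,[1,j])&\xrightarrow{\ \bar u_1\odot\sigma_1\ }&p|_{[1,j]}\\ \downarrow&&\downarrow\\ (x_0,[0,j])&\xrightarrow{\quad\sigma_0\quad}&p.\end{array}\tag{3}$$

Map (3) into a chain $q$. We may fix the underlying map in $\Delta$ and pull $q$ back along it, so assume that $q$ lies over $[j]$. Let $v$ be its first arrow, and fix $t:p|_{[1,j]}\to q|_{[1,j]}$. An extension of $t$ to $p$ is a square with sides $u_1,v$ and bottom $t(1)$. An extension to $(x_0,[0,j])$ of the induced map on $(x_0,[1,j])$ is a square with sides $\mathrm{id},v$ and bottom $\bar u_1\odot t(1)$. The comparison map is $\psi_1\odot-$, which is an equivalence by Lemma 3.1(a). So (3) is a pushout.

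Now put $X=E(w,p)$. Let $X_0$ and $X'$ be its parts over $0$ and over $[1,j]$. Consider the functor $X\to[1]$ with these two fibres. By (b′), it is a cocartesian fibration, with cocartesian transport given by $-\odot\psi_1:X_0\times[0,1]\to X$. A cocartesian fibration over $[1]$ is the mapping cylinder of its transport functor [HTT, 3.2.2.7]. Therefore
$$X\simeq(X_0\times[0,1])\sqcup_{X_0\times\{1\}}X'\simeq(X_0\times[0,j])\sqcup_{X_0\times[1,j]}X'.$$
This says that $E(w,-)$ sends (3) to a pushout, and proves the claim.

**Step 2: $Z_p$ computes the Kan extension.** We show that, for $q\in\mathcal P$, cocones with vertex $q$ under $\mathcal H_{/p}\to\mathcal H\xrightarrow{F}\mathcal P$ are the same as cocones with vertex $q$ under $FZ_p$.

Choose a set $S$ of representatives of the objects of $E$. Let $c:S\times\Delta\to\mathcal H$ be the essentially surjective functor $(w,[i])\mapsto(w,[i])$. The restriction functor $c^*$ on presheaves is conservative and preserves colimits. Its left adjoint $c_!$ satisfies
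$$(c^*c_!K)_w=\coprod_{x\in S}E(w,x)\times K_x,\tag{4}$$
where categories are identified with their nerves. Indeed, both sides preserve colimits and agree naturally on representables.

Call a map of $S$-indexed families of simplicial spaces a *weak equivalence* if the localization $\mathrm{PSh}(\Delta)\to\mathrm{Cat}_1$ inverts each component. This localization preserves finite products [Re]. So, by (4), $c^*c_!$ preserves weak equivalences.

Let $R=\mathrm{Map}_{\mathcal P}(F-,q)$. For any presheaf $M$ on $\mathcal H$, the bar resolution gives
$$\mathrm{Map}(M,R)\simeq\lim_{[l]\in\Delta}\mathrm{Map}\big((c^*c_!)^lc^*M,\ c^*R\big).$$
Each $(c^*R)_w$ is the nerve of the category $P(Fw,q)$. Hence $\mathrm{Map}(-,R)$ inverts every map whose image under $c^*$ is a weak equivalence.

By Step 1, this applies to the map from the colimit of $Z_p$ in presheaves to $\mathrm{Map}_{\mathcal E}(-,p)|_{\mathcal H}$. Maps from these two presheaves to $R$ are the two kinds of cocones, so the assertion follows.

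Consequently, an extension of $F$ is a left Kan extension if and only if it sends a standard cocone of each chain to a colimit. By Step 1 applied to $P$, every double functor extending $F$ does so.

**Step 3: the Kan extension exists and is a double functor.** For a chain $p$, choose the $\bar u_s$ so that $F\bar u_s$ is a companion of some vertical arrow $v_s$. Put $q=(v_1,\dots,v_j)$. Then $FZ_p=Z_q$, which has colimit $q$. By Step 2 the left Kan extension $G$ exists. It satisfies $Gp=q$ and sends the standard cocone $(\sigma_s)$ of $p$ to a standard cocone $(\sigma'_s)$ of $q$.

Apply Steps 1 and 2 with the terminal double category in place of $P$. They show that $\pi G$ and $\pi$ are both left Kan extensions of $\pi|_{\mathcal H}$. So $G$ lies over $\Delta$.

It remains to show that $G$ preserves the cartesian arrow $e:p\alpha\to p$ over each $\alpha:[i]\to[j]$. Equivalences in $\mathcal P_i$ are detected on vertices and edges, so by two-out-of-three we may assume $i\le1$. Put $s=\alpha(0)$.

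If $i=0$, then $e$ is the restriction of $\sigma_s$ to its first vertex. So $Ge$ is the restriction of $\sigma'_s$ to its first vertex, which is cartesian.

Let $i=1$. Write $Ge=e'\gamma$, where $e':q\alpha\to q$ is cartesian and $\gamma:G(p\alpha)\to q\alpha$ lies in $\mathcal P_1$. By the description of $G$ above, applied to the chain $p\alpha$, there is a unit $\psi$ for $p\alpha$ such that $G\psi$ is a unit for $G(p\alpha)$. Choose a unit $\psi'$ for $q\alpha$.

Both $e\psi$ and the restriction $\sigma_s|_\alpha$ are cocartesian arrows of $E(x_s,p)$ over $\alpha$ with source $1_{x_s}$. They are therefore equivalent. Likewise $e'\psi'\simeq\sigma'_s|_\alpha$. Applying $G$ gives $e'\gamma\,G\psi\simeq e'\psi'$, and hence $\gamma\,G\psi\simeq\psi'$ in $\mathcal P_1$.

By (a′), both $G\psi$ and $\psi'$ are $d$-cocartesian, so $\gamma$ is too. By the case $i=0$, $d\gamma$ is invertible. Thus $\gamma$ is invertible and $Ge$ is cartesian. ∎

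## 4. The Čech nerve

Until the last paragraph of §6, $m$ is finite. We work with $n=\omega$ and check the bounds on dimensions in Lemma 6.1.

The formula for realization makes sense for all functors $\Theta_m^{op}\to\mathrm{Cat}_\omega$, and it preserves colimits. Put $\mathrm{Sq}(B)_a=B^a$. Then
$$\mathrm{Map}(|D|_m,B)=\mathrm{Map}(D,\mathrm{Sq}\,B).$$
More generally, $\tau_ka$ is the colimit of the objects of $\Theta_k$ over $a$, so $\mathrm{Map}(|D|_k,B)=\mathrm{Map}(D,B^{\tau_k(-)})$. It follows that realization has the right adjoint
$$(\check CA)_a=A_0^{\tau_0a}\times_{A_1^{\tau_0a}}A_1^{\tau_1a}\times_{A_2^{\tau_1a}}\cdots\times_{A_m^{\tau_{m-1}a}}A_m^{a}.\tag{5}$$
In particular $(\check CA)_0=A_0$, and $\mathrm{Sq}\,B$ is the Čech nerve of the constant filtration at $B$. Both adjoints commute with restriction to smaller $m$.

The functor $\check CA$ is Segal, because $\tau_k$ preserves the Segal colimits in $\Theta$. This is clear for $k=0$. For $k>0$ it follows by induction from
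$$\tau_k([a_1,1]\vee\dots\vee[a_l,1])=[\tau_{k-1}a_1,1]\vee\dots\vee[\tau_{k-1}a_l,1],$$
since suspension preserves weakly contractible colimits.

For objects $x,y$ of $A_0$, define filtrations $A^h(x,y)_k=A_{k+1}(x,y)$ and $A^v(x,y)_k=A_k(x,y)$. Applying Lemma 2.1(a) and (b) to each term of (5) gives
$$(\check CA)^h(x,y)\simeq\check C(A^h(x,y)),\qquad(\check CA)^v(x,y)\simeq\check C(A^v(x,y)).\tag{6}$$

**Lemma 4.1.** *Every $\check CA$ is accompanied. In $\tau_{1,1}\mathrm{Sq}\,B$, every horizontal arrow is a companion.*

*Proof.* The natural map $[j]\otimes[k]\to[j]\times[k]$ induces a double functor from the double category of commutative squares in $\tau_1B$ to $\tau_{1,1}\mathrm{Sq}\,B$. It is an equivalence on both kinds of arrows. In the source, every arrow is its own companion, with $\psi$ and $\phi$ given by $\min,\max:[1]\times[1]\to[1]$. Thus $\tau_{1,1}\mathrm{Sq}\,B$ has companions, and all its horizontal arrows are companions.

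The map $\mathrm{Sq}\,A_0\to\check CA$ is an equivalence at $[0]$, so $\tau_{1,1}\check CA$ has companions. By (6), all iterated homs of $\check CA$ are again Čech nerves. ∎

## 5. Slicing

Let $m\ge1$. For an $(\omega,m)$-double category $D$ and $r\ge0$, define
$$D^{(r)}_a=D_a\times_{D_0^{\tau_0a}}(\tau_rD_0)^{\tau_0a}.$$
This is the coreflection of $D$ into the $(\omega,m)$-double categories whose value at $[0]$ is an $r$-category. The map $D^{(r)}\to D$ is levelwise an equivalence on cells of dimension at most $r$. Hence $D=\operatorname{colim}_rD^{(r)}$. All the $D^{(r)}$ have the same horizontal homs as $D$.

Fix $r\ge1$. Consider the category of tuples
$$I=(a;\ j_1,\dots,j_{r-1},j_{r+1},\dots),$$
where $a\in\Theta_{m-1}$ and the $[j_s]\in\Delta$ are eventually $[0]$. Define the *slice* $S_ID$ by
$$(S_ID)_{k,j}=\mathrm{Map}\big(\theta(j_1,\dots,j_{r-1},j,j_{r+1},\dots),\ D^{(r)}_{[a,k]}\big),$$
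with the simplicial direction $k$ reversed when $r$ is even.

**Lemma 5.1.**

*(a) Each $S_ID$ is a double category, and $HS_ID=S_I(D^{(r-1)})$. For every $(\omega,m)$-double category $Q$, the space $\mathrm{Map}(D^{(r)},Q)$ is the space of maps $S_ID\to S_IQ$ natural in $I$.*

*(b) Each $S_I\mathrm{Sq}\,B$ is complete.*

*(c) If $D$ is accompanied, then $S_ID$ has companions. They can be chosen so that every map $D^{(r-1)}\to\mathrm{Sq}\,B$ sends them to companions in $S_I\mathrm{Sq}\,B$.*

*Proof.* We will use twice the following description of fibres, for $b\in\Theta$:
$$\mathrm{Map}([b,l],X)\times_{(\tau_0X)^{l+1}}\{(x_0,\dots,x_l)\}\simeq\prod_{s=1}^l\mathrm{Map}(b,X(x_{s-1},x_s)).\tag{7}$$

(a) The slice is Segal in $k$ because $D^{(r)}$ is. For any $X$, the simplicial space $j\mapsto\mathrm{Map}(\theta(j_1,\dots,j_{r-1},j,j_{r+1},\dots),X)$ is a complete Segal space. For $r=1$ this is Lemma 2.1(c). For $r>1$ it follows by induction, since it can be checked on the fibres (7). So $S_ID$ is a double category. The other assertions follow from (A) and the equality $\mathrm{Map}(D^{(r)},Q)=\mathrm{Map}(D^{(r)},Q^{(r)})$.

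(b) Up to reversal, each horizontal Segal space of the slice is a full Segal subspace of $k\mapsto\mathrm{Map}(\theta\otimes[a,k],B)$, for some $\theta\in\Theta$. The latter is complete by Lemma 2.1(c), applied to the value at $B$ of the right adjoint of $\theta\otimes-$.

(c) For arbitrary $D$, we construct a family of double functors
$$\prod_t\tau_{1,1}V_t\longrightarrow S_ID,$$
called *charts*, that is jointly surjective on vertical arrows. Each product is finite, and each $V_t$ is an $(r-1)$-fold iterated vertical hom of $D$.

Let $I_0=([0];j_1,\dots,j_{r-1},0,0,\dots)$. The canonical map $S_{I_0}D\to S_ID$ is an equivalence for $k=0$, by (A). So we may assume $I=I_0$. Then, up to the reversal,
$$(S_ID)_{k,j}=\mathrm{Map}(\theta(j_1,\dots,j_{r-1},j),D_{[k]}).$$
For $r=1$ this is $\tau_{1,1}D$, and we take the identity as the only chart. For $r>1$, let $I'$ be $I$ with $j_1$ deleted, so that $I'$ is an index for $r-1$. For objects $x_0,\dots,x_{j_1}$ of $D_0$, formula (7) gives a double functor
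$$\prod_{s=1}^{j_1}S_{I'}\big(D^v(x_{s-1},x_s)\big)\longrightarrow S_ID.$$
The dual in the definition of $D^v$ matches the change of parity of $r$. These functors are jointly surjective on vertical arrows. Composing them with products of the charts for $r-1$ gives the charts for $r$. The construction is natural: a map $D\to Q$ carries each chart of $D$ to a chart of $Q$.

Now let $D$ be accompanied. The domain of each chart has companions, so each vertical arrow of $S_ID$ has a companion coming from a chart. The horizontal arrows of a chart, and the choices indexing the chart, involve only cells of dimension at most $r-1$ in the $D_{[k]}$. So this companion also comes from a horizontal arrow in a chart of $D^{(r-1)}$.

Its image under a map $D^{(r-1)}\to\mathrm{Sq}\,B$ therefore comes from a chart of $\mathrm{Sq}\,B$. By (6), the domain of that chart is a product of double categories $\tau_{1,1}\mathrm{Sq}\,B_t$. By Lemma 4.1, all its horizontal arrows are companions. ∎

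**Proposition 5.2.** *Let $D$ be an accompanied $(\omega,m)$-double category, with $m\geq1$.*

*(a) The map $|D^{(0)}|_m\to|D|_m$ is an equivalence.*

*(b) A map of $(\omega,m)$-double categories $D\to Q$ is an equivalence if it is an equivalence at $[0]$ and on all horizontal homs.*

*Proof.* (a) Since $D=\operatorname{colim}_rD^{(r)}$, it suffices to show that each map $F:D^{(r-1)}\to\mathrm{Sq}\,B$ has a contractible space of extensions to $D^{(r)}$. Use Lemma 5.1(a) and the end formula for natural transformations. They express this space as a limit, indexed by the arrows $J\to I$, of the spaces of extensions to $S_ID$ of
$$HS_ID\xrightarrow{F}S_I\mathrm{Sq}\,B\longrightarrow S_J\mathrm{Sq}\,B.$$
By Lemmas 4.1 and 5.1, each of these composites satisfies the hypotheses of Theorem 3.3. A limit of contractible spaces is contractible.

(b) The $\omega$-category $D^{(0)}_{[a,1]}$ lies over the space $(\tau_0D_0)^2$, with fibres $D^h(x,y)_a$. So $D^{(0)}\to Q^{(0)}$ is an equivalence, by (B) and the Segal condition. If $D^{(r-1)}\to Q^{(r-1)}$ is an equivalence, then so is each $S_ID\to S_IQ$, by Lemma 5.1 and Corollary 3.2. Hence so is $D^{(r)}\to Q^{(r)}$. Now pass to the colimit. ∎

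## 6. Proof of the Main Theorem

All inductions in this section are on $m$. For $m=0$ both adjoints are the identity and there is nothing to prove.

**Lemma 6.1.** *The adjunction restricts to one between $(n,m)$-double categories and $(n,m)$-filtrations.*

*Proof.* For realization, use (C) and the fact that $\mathrm{Cat}_{n+k}$ is closed under colimits in $\mathrm{Cat}_\omega$.

For the Čech nerve, note that applying $\tau_n$ levelwise preserves accompanied objects. For $n=0$, all the vertical arrows in question become identities. For $n\ge1$ the claim follows from
$$\tau_{1,1}\tau_nD=\tau_{1,1}D,\qquad(\tau_nD)^h=\tau_n(D^h),\qquad(\tau_nD)^v=\tau_{n-1}(D^v).$$
If $A$ is an $(n,m)$-filtration, then $A^h(x,y)$ is an $(n,m-1)$-filtration. So $\tau_n\check CA\to\check CA$ is an equivalence by (6), induction and Proposition 5.2(b). ∎

Apply this to the constant filtration at a space $S$. It shows that $S^a$ is a space for $a\in\Theta$, so $S^a=\mathrm{Map}(a,S)=S$. By (1), $N_kB=B^{[k]}\times_{B^{k+1}}(\tau_0B)^{k+1}$. Using (1) once more, we obtain
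$$(\mathrm{Sq}\,B)^{(0)}_{[a,k]}\simeq(B^{[k]})^a\times_{(B^a)^{k+1}}(\tau_0B)^{k+1}\simeq(N_kB)^a.\tag{8}$$
For $k=1$, this induces on fibres the equivalence of Lemma 2.1(a).

**Lemma 6.2.** *Every realization is surjective, and $\check C$ is conservative on surjective filtrations.*

*Proof.* Let $A'\to A$ be a map of filtrations in which each $A'_k\to A_k$ is $k$-fully faithful. This condition passes to the filtrations $(-)^h(x,y)$. So $\check CA'\to\check CA$ is an equivalence by (6), induction and Proposition 5.2(b).

Take $A=|D|$. Put $A'_0=A_0$, and successively factor $A'_k\to A_{k+1}$ as a $k$-surjection $A'_k\to A'_{k+1}$ followed by a $(k+1)$-fully faithful functor. By the previous paragraph and adjunction, $\mathrm{Map}(A,A')\to\mathrm{Map}(A,A)$ is an equivalence. So $A$ is a retract of the surjective filtration $A'$, and is therefore surjective.

Now let $A\to A''$ be a map of surjective filtrations that $\check C$ inverts. Then $A_0\simeq A''_0$. The filtrations $A^h(x,y)$ and $(A'')^h(x,y)$ are surjective, so the map between them is an equivalence by (6) and induction. All objects of $A_k$ and $A''_k$ come from $A_0$. Thus each $A_k\to A''_k$ is fully faithful and essentially surjective. ∎

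**Proposition 6.3.** *The unit $D\to\check C|D|$ is an equivalence for accompanied $D$. The counit $|\check CA|\to A$ is an equivalence for surjective $A$.*

*Proof.* Assume both statements for $m-1$. Then realization preserves finite products of accompanied $(\omega,m-1)$-double categories. Indeed, $\check C$ preserves products, and a finite product of surjective filtrations is surjective.

Let $D$ be an accompanied $(\omega,m)$-double category. On horizontal homs, the universal map $D\to\mathrm{Sq}(|D|_m)$ gives $D^h(x,y)\to\mathrm{Sq}(|D|_m(x,y))$. We claim that its transpose
$$|D^h(x,y)|_{m-1}\longrightarrow|D|_m(x,y)\tag{9}$$
is an equivalence. By Proposition 5.2(a), we may assume for this purpose that $D_0$ is a space $S$.

Define a simplicial $\omega$-category by $Y_k=|D_{[-,k]}|_{m-1}$. By (B), the functor $D_{[-,k]}$ is the colimit over $(x_0,\dots,x_k)\in S^{k+1}$ of its fibres $\prod_sD^h(x_{s-1},x_s)$. Realization preserves this colimit and these products. Hence $Y_0=S$, and the fibres of $Y_k\to S^{k+1}$ are
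$$\prod_{s=1}^k|D^h(x_{s-1},x_s)|_{m-1}.$$
So $Y$ is a Segal object with homs $|D^h(x,y)|_{m-1}$. By (A), (8) and (B), we have, naturally in $B$,
$$\mathrm{Map}(D,\mathrm{Sq}\,B)\simeq\mathrm{Map}(D,(\mathrm{Sq}\,B)^{(0)})\simeq\mathrm{Map}(Y,NB)\simeq\mathrm{Map}(\hat Y,B).$$
Thus $|D|_m=\hat Y$, and the universal map corresponds to the completion $Y\to N\hat Y$. The map (9) is the effect of this completion on homs, so it is an equivalence by (B).

Return to a general accompanied $D$. Applying (9) to the restrictions of $D$ to $\Theta_k$, for $1\le k\le m$, gives an equivalence of filtrations
$$|D^h(x,y)|\simeq|D|^h(x,y).$$
By construction and (6), this equivalence is the transpose of the map that the unit $D\to\check C|D|$ induces on horizontal homs. That map is therefore identified with the unit of $D^h(x,y)$, which is an equivalence by induction. The unit of $D$ is also an equivalence at $[0]$. By Proposition 5.2(b), it is an equivalence.

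Finally, let $A$ be surjective. Since $\check CA$ is accompanied, the triangle identity shows that $\check C$ inverts the counit $|\check CA|\to A$. By Lemma 6.2, the counit is an equivalence. ∎

Lemmas 4.1, 6.1 and 6.2 and Proposition 6.3 prove the Main Theorem for finite $m$ and all $n\le\omega$.

For $m=\omega$, both categories are the limits of their finite versions along restriction, and both adjoints commute with restriction. An object is accompanied, or surjective, exactly when all its finite restrictions are. So the case $m=\omega$ follows. ∎

## Appendix: the factorization system

The following fact is known; see [LMRSW] for finite dimensions. In [L25] it is deduced from effectivity, so we include a proof. It is essentially the argument given there, which needs only (B).

**Lemma.** *For $k\ge-1$, the $k$-surjective and the $(k+1)$-fully faithful functors form a factorization system on $\mathrm{Cat}_\omega$.*

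*Proof.* By their recursive definitions, both classes are closed under retracts, finite products and coproducts. A map over a space is $k$-fully faithful if it is so on fibres. This follows by induction, because the homs lie over path spaces, with fibres the homs of the fibres.

We argue by induction on $k$, the case $k=-1$ being trivial. For a map of spaces $S\to\tau_0X$, put $N^S_lX=N_lX\times_{(\tau_0X)^{l+1}}S^{l+1}$. If $S\to\tau_0X$ is surjective on components, then $X$ is the completion of $N^SX$, by (B).

*Factorization.* Given $f:X\to Y$, choose a set $S$ surjecting onto the components of $\tau_0X$. Factor $N^SX\to Z\to N^SY$ levelwise, using the system for $k-1$. Each level of $N^SX\to N^SY$ is a coproduct of finite products of maps of homs. So $Z$ is Segal with $Z_0=S$. By (B), $X\to\hat Z\to Y$ is the required factorization.

*Orthogonality.* Let $f$ be $k$-surjective and let $U\to V$ be $(k+1)$-fully faithful. Since $X$ and $Y$ are the completions of $N^SX$ and $N^SY$, it suffices to show that $N^SX\to N^SY$ is left orthogonal to both maps in
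$$NU\to N^{\tau_0U}V\to NV.$$
The first map is levelwise $k$-fully faithful, while $N^SX\to N^SY$ is levelwise $(k-1)$-surjective. The second is a base change of a map of $0$-coskeletal objects, while $N^SX\to N^SY$ is invertible in degree $0$. ∎
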